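\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Equations of abelian quotients of projective spaces]{On the quadratic generation of the ideals of abelian quotients of projective spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

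\begin{abstract}
Let $G$ be an abelian group of order $d$ acting diagonally on $k[x_0,\ldots,x_n]$, and let $X_d$ be the quotient $\PP^n/G$ embedded by the invariants of degree $d$. Colarte-G\'omez, Mir\'o-Roig and Nicklasson posed the problem of deciding when the ideal of $X_d$ is generated by quadrics, and they solved it for surfaces. We solve it for every group and in every dimension. Quadrics generate the ideal unless there are three variables such that the difference of the characters of any two of them has order $d\geq 3$. In particular, the property can be tested on coordinate surfaces, and it always holds if $d$ is even or $G$ is not cyclic. The proof uses the Erd\H{o}s-Ginzburg-Ziv theorem and the inverse theorem of Savchev and Chen. We also show that, for any solvable group of order $d$, the embedding by the invariants of degree $sd$ satisfies property $N_{s-1}$, whatever the dimension.
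\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

The homogeneous ideal of a Veronese variety is generated by quadrics, a classical fact which can be found in Gr\"obner's paper \cite{Grob} of 1965. In 1984 \cite{Green}, Green proved that the first syzygies of these quadrics are linear as well. Neither property is preserved by projections, and a monomial projection of a Veronese variety may need equations of arbitrarily high degree.

A well behaved family of monomial projections comes from Invariant Theory. Let $G$ be an abelian group of order $d$ acting diagonally on $R=k[x_0,\ldots,x_n]$, let $\Gamma$ be its group of characters, written additively, and let $\alpha_i\in\Gamma$ be the character of $x_i$. The invariant monomials of degree $d$ parameterize a toric variety $X_d\cong\PP^n/G$. This family contains the $GT$-varieties, which arise from ideals failing the weak Lefschetz property. By means of the Erd\H{o}s-Ginzburg-Ziv theorem \cite{EGZ}, it is shown in \cite{KPS} and, for cyclic groups, in \cite{CMM} that the invariants of degree $d$ generate all invariants of degree a multiple of $d$. Hence $X_d$ is projectively normal and arithmetically Cohen-Macaulay.

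It is also known that $I(X_d)$ is generated by binomials of degree at most $3$ (see \cite{CMN} and the references there). Cubics are sometimes needed: for $d=3$ and characters $0,1,2$, the variety $X_3$ is a cubic surface in $\PP^3$. In \cite{CMN}, Colarte-G\'omez, Mir\'o-Roig and Nicklasson posed the problem of determining, in terms of the group, when $I(X_d)$ is generated by quadrics. They gave a complete answer for $n=2$, where Koelman's criterion for toric surfaces \cite{Koelman} is also available. For $n\geq 3$, to the best of our knowledge, only particular families have been treated, such as the threefolds with characters $0,1,2,3$ in \cite{CM} and the examples with a Gr\"obner basis of quadrics constructed in \cite{CMN}.

Here we solve this problem in general. We say that three distinct elements of $\Gamma$ form a \emph{triangle} if the difference of any two of them generates $\Gamma$. Our main result is Theorem \ref{main}:

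\begin{center}
\emph{$I(X_d)$ is generated by quadrics if and only if $\{\alpha_0,\ldots,\alpha_n\}$ contains no triangle.}
\end{center}

\noindent It follows that $I(X_d)$ is generated by quadrics if and only if this is true for all surfaces obtained by keeping three of the variables (Corollary \ref{local}). It also follows that quadrics always suffice if $d$ is even or $G$ is not cyclic.

The latter two cases have short proofs. For $d$ even we split each invariant into two halves (Proposition \ref{even}). For non-cyclic groups of odd order we apply Green's method, with a zero-sum theorem supplying the regularity of the kernel bundle. The same argument proves property $N_{s-1}$ for the embedding of degree $sd$ of the quotient by any solvable group of order $d$ (Theorem \ref{Np}). This bound does not involve $n$, whereas the general result of Hering, Schenck and Smith on toric varieties \cite{HSS} gives $N_{s-n+1}$ in the abelian case.

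The difficult case is that of cyclic groups of odd order. There the regularity argument breaks down, because a monomial of degree about $3d/2$ need not have an invariant divisor of degree $d$. Savchev and Chen \cite{SC} described all monomials with this defect. We show that, in the absence of triangles, one can always move from one factorization of an invariant to another without being blocked by them.

\vspace{0.3cm}
The paper is structured as follows. In Section \ref{prelim} we collect the zero-sum theorems we need and we translate the problem into the connectedness of certain graphs. Section \ref{syz} deals with higher syzygies, non-cyclic groups and groups of even order. Section \ref{odd}, which is the core of the paper, is devoted to cyclic groups of odd order. In Section \ref{classification} we deduce the main theorem and we give examples.

\vskip 4mm \noindent {\bf Notation.} We work over an algebraically closed field $k$ of characteristic zero and we set $R=k[x_0,\ldots,x_n]$ with $n\geq 1$. Groups act linearly on $R$, not necessarily faithfully, and $R^G_j$ is the space of invariants of degree $j$.

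\section{Preliminaries.}\label{prelim}

In this section, we first recall three results on zero-sum sequences. Then we explain how factorizations of such sequences control the equations of $X_d$.

\subsection{Zero-sum sequences}
Let $\Gamma$ be an abelian group of order $d$. A \emph{sequence} over $\Gamma$ is a finite multiset of elements of $\Gamma$, called its \emph{terms}. We write sequences multiplicatively, as monomials in variables indexed by $\Gamma$. Thus $U\mid B$ means that $U$ is a subsequence of $B$, and $B/U$ is its complement. We denote by $|B|$ the length of $B$ and by $v_g(B)$ the multiplicity of $g$ in $B$. The \emph{support} of $B$ is the set of all $g$ with $v_g(B)>0$.

\begin{definition}
A \emph{block} is a sequence of length $d$ whose terms add up to zero. The \emph{Davenport constant} $D(\Gamma)$ is the least $\ell$ such that every sequence of length $\ell$ has a nonempty zero-sum subsequence.
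\end{definition}

Since blocks have length $d$, they are preserved by translations and automorphisms of $\Gamma$.

\begin{theorem}\label{EGZ}
Every sequence of length $2d-1$ over $\Gamma$ contains a block.
\end{theorem}
\begin{proof} See \cite{EGZ}. \end{proof}

\begin{theorem}\label{Gao}
Every sequence of length $d+D(\Gamma)-1$ over $\Gamma$ contains a block. If $\Gamma$ is not cyclic, then $D(\Gamma)\leq \frac d2+1$.
\end{theorem}
\begin{proof} See \cite{Gao} for the first assertion and \cite{OW} for the second. \end{proof}

\begin{theorem}\label{SC}
Let $W$ be a sequence over $\ZZ/d\ZZ$ with $|W|>\frac{3d}{2}-1$ which contains no block. After applying a map $g\mapsto ug+w$ with $u$ a unit, one can choose an integer representative for each term of $W$ in such a way that
\begin{equation}\label{eqSC}
\sum_{g\geq 1} g\leq d-1 \qquad\text{and}\qquad \sum_{g\leq 0}(1-g)\leq d-1,
\end{equation}
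where $g$ runs over the chosen representatives, counted with multiplicity.
\end{theorem}
\begin{proof} This is the main theorem of \cite{SC}. \end{proof}

Observe that the map $g\mapsto 1-g$ interchanges the two inequalities in (\ref{eqSC}).

\subsection{Factorizations and binomial equations}
Suppose that each variable $x_i$ has a weight $\alpha_i\in\Gamma$. A monomial determines the sequence of the weights of its variables, and it is invariant if and only if this sequence has sum zero.

\begin{definition}
A \emph{factorization} of an invariant monomial of degree $td$ is an unordered expression of it as a product of $t$ invariant monomials of degree $d$. A \emph{$j$-move} replaces at most $j$ of the factors by others having the same product. Factorizations of a zero-sum sequence into blocks, and moves between them, are defined in the same way.
\end{definition}

By Theorem \ref{EGZ}, every invariant monomial of degree $td$ has a factorization (compare \cite[Theorem 3.1]{CMM}). The toric ideal $I(X_d)$ is generated in degrees at most $j$ if and only if any two factorizations of the same monomial are joined by a chain of $j$-moves (see \cite[Theorem 5.3]{Sturmfels}). The next result is known (see \cite{CMN}); we include the short argument.

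\begin{lemma}\label{cubic}
Any two factorizations of a monomial are joined by $3$-moves.
\end{lemma}
\begin{proof}
Let $m$ be the monomial and $td$ its degree. We use induction on $t$, the case $t\leq 3$ being trivial. Assume $t\geq 4$, and choose a factor $u$ of the first factorization and a factor $v$ of the second. The monomial $m/\mathrm{lcm}(u,v)$ has degree at least $2d$, so it has an invariant divisor $w$ of degree $d$. Hence $m$ has a factorization involving $u$ and $w$, and another one involving $w$ and $v$. By induction, two factorizations with a common factor are joined by $3$-moves.
\end{proof}

\begin{definition}
Let $B$ be a zero-sum sequence of length $3d$. The graph $\cG(B)$ has as vertices the blocks dividing $B$, and two blocks $U,V$ are adjacent if $UV\mid B$.
\end{definition}

\begin{lemma}\label{graph}
Assume that $\cG(B)$ is connected for every zero-sum sequence $B$ of length $3d$ with support in $\{\alpha_0,\ldots,\alpha_n\}$. Then $I(X_d)$ is generated by quadrics.
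\end{lemma}
\begin{proof}
By Lemma \ref{cubic}, it is enough to join by $2$-moves any two factorizations of an invariant monomial $m$ of degree $3d$. Let $B$ be the sequence of weights of $m$. Adjacent blocks belong to a common factorization of $B$, and two factorizations of $B$ with a common block differ by a $2$-move. So all factorizations of $B$ are joined by $2$-moves, and each of these moves lifts to monomials.

We are thus reduced to two factorizations $u_1u_2u_3=v_1v_2v_3$ in which $u_i$ and $v_i$ have the same sequence of weights. If $u_1\neq v_1$, there are variables $x_a,x_b$ of equal weight such that $x_a$ has a larger exponent in $u_1$ than in $v_1$, and $x_b$ has a smaller one. Then $x_b$ divides $u_2$ or $u_3$. Exchanging it with a factor $x_a$ of $u_1$ is a $2$-move which preserves the weights and brings $u_1$ closer to $v_1$. Once $u_1=v_1$, one more $2$-move suffices.
\end{proof}

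\section{Higher syzygies and groups of even order.}\label{syz}

In this section, we prove that $I(X_d)$ is generated by quadrics whenever $G$ is not cyclic of odd order. We begin in a more general setting. Let $G$ be any finite group acting on $R$, fix $N\geq 1$ and put
$$V=R^G_N,\qquad A^{(N)}=\bigoplus_{t\geq 0}R^G_{tN}.$$
As usual, $A^{(N)}$ \emph{satisfies property $N_p$} if $\Tor_i^{\Sym V}(A^{(N)},k)_{i+q}=0$ for all $0\leq i\leq p$ and $q\geq 2$. Property $N_1$ says that $A^{(N)}$ is generated by $V$ with quadratic relations.

The proof of the next proposition is the standard kernel bundle argument for Green's theorem on Veronese varieties \cite{Green}; see \cite{BCR} for an algebraic treatment.

\begin{proposition}\label{regularity}
Assume that $R_{N+c}=V\cdot R_c$ for some $c\geq 0$. If $(p+1)(c+1)\leq N+1$, then $A^{(N)}$ satisfies $N_p$.
\end{proposition}
\begin{proof}
The linear system $V$ has no base points, so there is an exact sequence of vector bundles on $\PP^n$
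$$0\to E\to V\otimes\cO\to\cO(N)\to 0.$$
The hypothesis means that $H^1(E(c))=0$, and the sequence gives $H^i(E(c+1-i))=0$ for $i\geq 2$. So $E$ is $(c+1)$-regular, and therefore $\wedge^{i+1}E$ is $(i+1)(c+1)$-regular (see \cite[Section 1.8.A]{Laz}).

The group $\Tor_i^{\Sym V}(A^{(N)},k)_{i+q}$ is the invariant part of the homology of
$$\wedge^{i+1}V\otimes R_{(q-1)N}\to\wedge^iV\otimes R_{qN}\to\wedge^{i-1}V\otimes R_{(q+1)N}.$$
The kernel of the second map is $H^0(\wedge^iE\otimes\cO(qN))$. By the exact sequence
$$0\to\wedge^{i+1}E\to\wedge^{i+1}V\otimes\cO\to\wedge^iE\otimes\cO(N)\to 0,$$
the homology injects into $H^1(\wedge^{i+1}E\otimes\cO((q-1)N))$. This group vanishes when $(q-1)N\geq(i+1)(c+1)-1$, which holds for $i\leq p$ and $q\geq 2$.
\end{proof}

\begin{theorem}\label{Np}
Let $G$ be a group of order $d$ acting on $R$ and let $s\geq 1$.
\begin{itemize}
\item[(i)] If $G$ is solvable, then $A^{(sd)}$ satisfies $N_{s-1}$.
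\item[(ii)] If $G$ is abelian with character group $\Gamma$ and $(p+1)D(\Gamma)\leq sd+1$, then $A^{(sd)}$ satisfies $N_p$.
\end{itemize}
\end{theorem}
\begin{proof}
An equality $R_{d+c}=R^G_d\cdot R_c$ implies $R_{sd+c}=(R^G_d)^s\cdot R_c$ for all $s\geq 1$. By Proposition \ref{regularity}, it is enough to prove this equality with $c=d-1$ in case (i), and with $c=D(\Gamma)-1$ in case (ii). In case (ii) we diagonalize the action and apply Theorem \ref{Gao}.

In case (i) we argue by induction on $d$, as in \cite{KPS}. The case $d=1$ is trivial. Let $H$ be a normal subgroup of prime index $q$ and order $m$. By induction,
$$R_{2d-1}=(R^H_m)^{2q-1}\cdot R_{m-1}.$$
The space $R^H_m$ is spanned by eigenvectors of the cyclic group $G/H$. By Theorem \ref{EGZ}, among any $2q-1$ eigenvectors there are $q$ whose product is $G$-invariant, and this product has degree $d$.
\end{proof}

\begin{corollary}\label{noncyclic}
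If $G$ is a non-cyclic abelian group of odd order $d$, then $I(X_d)$ is generated by quadrics.
\end{corollary}
\begin{proof}
Since $d$ is odd, Theorem \ref{Gao} gives $2D(\Gamma)\leq d+1$. Apply Theorem \ref{Np}(ii) with $s=p=1$.
\end{proof}

\begin{proposition}\label{even}
If $G$ is an abelian group of even order $d$, then $I(X_d)$ is generated by quadrics.
\end{proposition}
\begin{proof}
Let $B$ be a zero-sum sequence of length $3d$. We show that $\cG(B)$ is connected. Fix a subgroup $\Gamma_0\subset\Gamma$ of order $2$, and call \emph{half-block} a sequence of length $d/2$ with sum in $\Gamma_0$. Two half-blocks form a block if and only if they have the same sum. By Theorem \ref{EGZ} for $\Gamma/\Gamma_0$, every block is a product of two half-blocks.

Consider a decomposition of $B$ into six half-blocks. Each element of $\Gamma_0$ is the sum of an even number of them, so they can be paired into three blocks. Any two such pairings are joined by exchanges of half-blocks with equal sums, and these are $2$-moves. Hence the decomposition determines a connected component of $\cG(B)$. Every component arises in this way.

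By Lemma \ref{cubic}, applied to variables indexed by $\Gamma$ with weights in $\Gamma/\Gamma_0$, it remains to compare two decompositions which differ only in three half-blocks. In the first decomposition two of these three have the same sum, and we choose a pairing which puts them together. Then some block $U$ of this pairing involves none of the three. The two halves of $U$ occur in the second decomposition as well, and they can be paired there. So both components contain $U$, and we conclude by Lemma \ref{graph}.
\end{proof}

\section{Cyclic groups of odd order.}\label{odd}

The aim of this section is the following result.

\begin{theorem}\label{connected}
Let $d$ be odd and let $B$ be a zero-sum sequence of length $3d$ over $\ZZ/d\ZZ$ whose support contains no triangle. Then $\cG(B)$ is connected.
\end{theorem}

If $d\leq 5$, the support of $B$ has at most two elements and every block dividing $B$ has the form $g^d$. Two distinct blocks of this form are adjacent, so the theorem holds. We therefore assume $d\geq 7$, and we fix $B$ as in the statement.

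\begin{notation}
We denote by $\Omega$ the support of $B$ and we put
$$h=\frac{3d-1}{2},\qquad \rho=\Big\lfloor\frac{d+1}{4}\Big\rfloor.$$
Thus $|B|=2h+1$, $\rho\geq 2$ and
\begin{equation}\label{rho}
4\rho-1\leq d\leq 4\rho+1.
\end{equation}
An \emph{edge} is a pair of elements of $\Omega$ whose difference is a unit. For an edge $e$ and a sequence $S\mid B$, we denote by $\nu_e(S)$ the number of terms of $S$ which do not lie in $e$. We say that $S$ is \emph{safe} if $\nu_e(S)\geq\rho$ for every edge $e$.
\end{notation}

The absence of triangles sharpens Theorem \ref{SC} as follows.

\begin{lemma}\label{structure}
Let $W\mid B$ be a sequence with $|W|\geq h$ which contains no block. In the normalization of Theorem \ref{SC}, the pair $e=\{0,1\}$ is an edge, $2,-1\notin\Omega$, and $\nu_e(W)<\rho$. In particular, every safe sequence of length at least $h$ contains a block.
\end{lemma}
\begin{proof}
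Let $\nu$ be the number of terms of $W$ different from $0$ and $1$. Each term contributes at least $1$ to one of the sums in (\ref{eqSC}), and these $\nu$ terms contribute at least $2$. So $|W|+\nu\leq 2d-2$, which gives
$$|W|-\nu\geq 2h-2d+2=d+1.$$
As $W$ contains no block, no element occurs $d$ times in it. Hence both $0$ and $1$ occur, and $\{0,1\}$ is an edge.

Since $d$ is odd, $\{0,1,2\}$ and $\{-1,0,1\}$ are triangles, so $2,-1\notin\Omega$. The $\nu$ terms therefore contribute at least $3$ each. We get $h+2\nu\leq 2d-2$, that is, $\nu\leq\frac{d-3}{4}<\rho$.
\end{proof}

We distinguish two cases, according to the largest multiplicity in $B$.

\subsection{Sequences with a term of high multiplicity}
An \emph{atom} is a nonempty sequence of nonzero integers with sum zero which has no proper nonempty subsequence with sum zero. We denote by $\pi(Z)$ the sum of the positive terms of an atom $Z$.

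\begin{lemma}\label{atom}
Let $Z$ be an atom in which $-1$ does not occur. Then $\pi(Z)\geq 2$ and $|Z|\leq\pi(Z)+1$. If equality holds in the second inequality, then $-\pi(Z)$ is a term of $Z$.
\end{lemma}
\begin{proof}
Let $p_1\geq\cdots\geq p_u$ be the positive terms and let $q_1\geq\cdots\geq q_v$ be the absolute values of the negative ones. We have $\pi(Z)\geq q_1\geq 2$. By minimality, the sums $p_1+\cdots+p_i$ with $1\leq i<u$ and $q_1+\cdots+q_j$ with $1\leq j<v$ are $|Z|-2$ distinct elements of $\{1,\ldots,\pi(Z)-1\}$. This proves the inequality. If it is an equality, one of these sums is $1$. Hence $p_1=1$, so $u=\pi(Z)$ and $v=1$.
\end{proof}

\begin{proposition}\label{high}
If $v_x(B)\geq d+\rho$ for some $x$, then $\cG(B)$ is connected.
\end{proposition}
\begin{proof}
After a translation we may assume $x=0$. Suppose that some component $\cC$ of $\cG(B)$ does not contain the block $0^d$. For every $U\in\cC$ we then have
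\begin{equation}\label{zeros}
v_0(B/U)\leq d-1,\qquad\text{and so}\qquad v_0(U)\geq\rho+1.
\end{equation}
Choose $U_1\in\cC$ with the least number of zeros and complete it to a factorization $B=U_1U_2U_3$. Write $U_i=0^{a_i}T_i$, where $0$ does not occur in $T_i$. We may assume $a_1\leq a_2\leq a_3$. By (\ref{zeros}), we have $a_2+a_3\leq d-1$, so $a_2\leq\frac{d-1}{2}$.

The sequence $W=0^{a_1-1}T_1T_2$ has length $2d-1-a_2\geq h$. It contains no block, because such a block would be adjacent to $U_3$ and would have fewer than $a_1$ zeros. Since $v_0(W)\geq\rho$, the edge given by Lemma \ref{structure} contains $0$. Composing with $g\mapsto 1-g$ if necessary, we may assume that the normalizing map of Theorem \ref{SC} fixes $0$. We apply this map to $B$, so that $0,1\in\Omega$ and $-1\notin\Omega$.

We now regard $T_1$ and $T_2$ as sequences of nonzero integers satisfying (\ref{eqSC}). The sum of each of them is a multiple of $d$ of absolute value less than $d$, so it is zero. We fix a decomposition of $T_1$ and of $T_2$ into atoms. The numbers $\pi(Z)$ of all these atoms add up to at most $d-1$.

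If one of the atoms $Z$ in the first two blocks is not longer than the number of zeros in the third block, we exchange it with $|Z|$ zeros of the third block. This is a $2$-move, so the three blocks stay in $\cC$. We repeat the operation as long as possible. Let $r$ be the number of atoms left in the first two blocks, let $\lambda$ be their total length and let $P$ be the sum of their positive terms. By (\ref{zeros}) and Lemma \ref{atom},
\begin{equation}\label{lambda}
d+1\leq\lambda\leq P+r\leq d-1+r.
\end{equation}
The third block still has at least $\rho+1$ zeros, so each remaining atom has length at least $\rho+2$. Hence $r(\rho+1)\leq\lambda-r\leq d-1\leq 4\rho$, and $r\leq 3$. Now (\ref{lambda}) gives $P\geq d-2$. As every atom has $\pi(Z)\geq 2$, no exchange has taken place at all.

Consequently $2d-a_1-a_2=\lambda\leq d+2$. Since $d$ is odd and $a_1\leq a_2$, this forces $a_2=a_3=\frac{d-1}{2}$. Every atom is longer than $a_3$, so it has length at least $\frac{d+1}{2}$, and $\lambda\leq d+2$ yields $r\leq 2$. Thus $r=2$ and all inequalities in (\ref{lambda}) are equalities. Both atoms have length $\frac{d+1}{2}$ and attain the bound of Lemma \ref{atom}. It follows that $z=-\frac{d-1}{2}$ belongs to $\Omega$. But $2z=1$ and $2(z-1)=-1$ in $\ZZ/d\ZZ$, so $\{0,1,z\}$ is a triangle. This is a contradiction.
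\end{proof}

\subsection{Sequences with bounded multiplicities}
From now on we assume
\begin{equation}\label{cap}
v_g(B)\leq M:=d+\rho-1\qquad\text{for all } g.
\end{equation}
By (\ref{rho}), we have $M\leq h-\rho$, and every edge $e$ satisfies
\begin{equation}\label{outside}
\nu_e(B)\geq 3d-2M\geq 2\rho+1.
\end{equation}
For $S\mid B$, let $\cE(S)$ be the set of edges $e$ with $\nu_e(S)\leq\rho$. When $\cE(S)\neq\emptyset$, we denote by $F(S)$ the intersection of these edges. If $S$ is safe, it remains safe after deleting a term $z$ if and only if $z$ lies in every edge of $\cE(S)$.

\begin{lemma}\label{star}
Assume $|S|\geq d$ and $\cE(S)\neq\emptyset$. Then $F(S)$ is either the only edge of $\cE(S)$ or a single element. In both cases, at most $2\rho$ terms of $S$ lie outside $F(S)$.
\end{lemma}
\begin{proof}
If $e,e'\in\cE(S)$, at most $2\rho<d$ terms of $S$ lie outside $e\cap e'$. In particular, $e\cap e'\neq\emptyset$. In a graph without triangles, pairwise intersecting edges have a common vertex. So, if $\cE(S)$ has two distinct edges $e$ and $e'$, then $F(S)=e\cap e'$.
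\end{proof}

\begin{definition}
A \emph{cut} is an ordered pair $(S,L)$ of safe sequences such that $SL=B$ and $\{|S|,|L|\}=\{h,h+1\}$.
\end{definition}

By Lemma \ref{structure}, both sides of a cut contain blocks. If $U\mid S$ and $V\mid L$ are blocks, then $UV\mid B$. So all blocks dividing $S$ or $L$ lie in a single component of $\cG(B)$, which we call the \emph{component of the cut}. Two cuts which differ by the transfer of one term have the same component, because the shorter side of one is contained in a side of the other.

\begin{lemma}\label{cuts}
All cuts have the same component.
\end{lemma}
\begin{proof}
We first construct a reference cut. List the terms of $B$ with equal terms together, in order of decreasing multiplicity, and deal them alternately to two sequences $S^*$ and $L^*$. Each receives at most $\lceil v_g(B)/2\rceil\leq d-1$ copies of any element $g$.

We claim that each also receives at most $M$ terms from any edge $\{x,y\}$. Indeed, $\lceil v_x(B)/2\rceil+\lceil v_y(B)/2\rceil\leq M$ unless $v_x(B)=v_y(B)=M$. In that case, since $3M>3d$, the copies of $x$ and $y$ are the first $2M$ terms of the list, and each side receives exactly $M$ of them. As $M\leq h-\rho$, the pair $(S^*,L^*)$ is a cut.

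Let $(S,L)$ be a different cut. By symmetry we may assume $|L|=h+1$. We look for an element $z$ which lies in every edge of $\cE(L)$ and satisfies $v_z(L)>v_z(L^*)$.

\vspace{0.1cm}
\noindent\underline{Case 1:} $\cE(L)=\emptyset$. Then $z$ exists because $L\neq L^*$ and $|L|\geq|L^*|$.

\vspace{0.1cm}
\noindent\underline{Case 2:} $\cE(L)=\{e\}$. Then $L$ has $h+1-\rho>M$ terms in $e$, so one of the two elements of $e$ works.

\vspace{0.1cm}
\noindent\underline{Case 3:} $F(L)=\{z\}$. Then $v_z(L)\geq h+1-2\rho\geq d>v_z(L^*)$.

\vspace{0.1cm}
Transferring one copy of $z$ from $L$ to $S$ gives a cut with the same component, and it decreases $\sum_g|v_g(L)-v_g(L^*)|$. After finitely many steps we reach $(S^*,L^*)$.
\end{proof}

It remains to see that every component of $\cG(B)$ is the component of a cut. We do this in two steps.

\begin{lemma}\label{pair}
For every factorization $B=U_1U_2U_3$, at least one of the sequences $B/U_i$ is safe.
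\end{lemma}
\begin{proof}
Otherwise there are edges $e_1,e_2,e_3$ with $\nu_{e_i}(B/U_i)<\rho$. Let $\{i,j,l\}=\{1,2,3\}$. If $e_i=e_j$, then $\nu_{e_i}(B)<2\rho$, contrary to (\ref{outside}). Moreover, $e_i,e_j\in\cE(U_l)$, so they meet by Lemma \ref{star}. Thus the three edges are distinct and pairwise intersecting. Since there are no triangles, there is an element $x$ with $e_i\cap e_j=\{x\}$ for all $i\neq j$. Every term of $U_l$ other than $x$ lies outside $e_i$ or outside $e_j$. Therefore
$$3d-v_x(B)\leq\sum_{i=1}^3\nu_{e_i}(B/U_i)<3\rho,$$
which contradicts (\ref{cap}).
\end{proof}

\begin{lemma}\label{extend}
Let $U\mid B$ be a block such that $B/U$ is safe. Then there is a cut $(S,L)$ with $U\mid S$.
\end{lemma}
\begin{proof}
Consider all decompositions $B=SL$ with $U\mid S$ and $L$ safe. We choose one for which
$$\delta(S)=\sum_{e}\max\{0,\rho-\nu_e(S)\}$$
is minimal, where $e$ runs over all edges, and for which, subject to this, $|S|$ is minimal. Transferring a term from $S$ to $L$ keeps $L$ safe. Hence the choice of $S$ implies:

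\medskip
$(*)$ \emph{If $v_z(S)>v_z(U)$, then some edge of $\cE(S)$ does not contain $z$.}
\medskip

\noindent So either $S=U$, or all terms of $S/U$ lie outside $F(S)$. By Lemma \ref{star}, we obtain $|S|\leq d+2\rho\leq h+1$, and therefore $|L|\geq h$.

We \emph{claim} that $S$ is safe. Suppose that $\nu_e(S)<\rho$ for some edge $e$. By (\ref{outside}), we have $\nu_e(L)>\rho$, so $L$ has terms outside $e$ and $e\notin\cE(L)$. Transferring any such term to $S$ would decrease $\delta(S)$, so it must destroy the safety of $L$. This means that $\cE(L)\neq\emptyset$ and that every term of $L$ which lies in $F(L)$ lies in $e$.

By Lemma \ref{star}, the set $F(L)$ is a single element or an edge different from $e$, and it contains all terms of $L$ but at most $2\rho<|L|$. We can thus write $e=\{x,y\}$ in such a way that at most $2\rho$ terms of $L$ differ from $x$. Furthermore, $v_y(S)\leq d$. Indeed, either $v_y(S)=v_y(U)$, or $(*)$ gives $v_y(S)\leq\rho$. Counting the terms of $B$, we find
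$$3d\leq v_x(B)+v_y(S)+\nu_e(S)+2\rho\leq(d+\rho-1)+d+(\rho-1)+2\rho\leq 3d-1,$$
where the last inequality follows from (\ref{rho}). This contradiction proves the claim.

Finally, as long as $|L|>h+1$, we transfer to $S$ a term of $L$ lying in every edge of $\cE(L)$. Such a term exists by Lemma \ref{star}. Both sides remain safe, and we end with a cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
By Proposition \ref{high}, we may assume (\ref{cap}). Every component of $\cG(B)$ contains the three blocks of some factorization. By Lemmas \ref{pair} and \ref{extend}, it is the component of a cut. By Lemma \ref{cuts}, there is only one such component.
\end{proof}

\section{The quadratic abelian quotients.}\label{classification}

We can now put the previous results together.

\begin{theorem}\label{main}
Let $G$ be an abelian group of order $d$ acting diagonally on $R$ with characters $\alpha_0,\ldots,\alpha_n\in\Gamma$. The following conditions are equivalent.
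\begin{itemize}
\item[(i)] $I(X_d)$ is generated by quadrics.
\item[(ii)] The set $\{\alpha_0,\ldots,\alpha_n\}$ contains no triangle.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (ii). If $d$ is even, we apply Proposition \ref{even}. If $d$ is odd and $G$ is not cyclic, we apply Corollary \ref{noncyclic}. In the remaining case, (i) follows from Theorem \ref{connected} and Lemma \ref{graph}.

Conversely, suppose that $\alpha_0,\alpha_1,\alpha_2$ form a triangle, so that $d\geq 3$. For $0\leq i<j\leq 2$, the only invariant monomials of degree $d$ in $x_i$ and $x_j$ are $x_i^d$ and $x_j^d$. Hence no $2$-move changes the factorization $x_0^d\cdot x_1^d\cdot x_2^d$. On the other hand, $3d-3\geq 2d-1$, so by Theorem \ref{EGZ} the monomial $(x_0x_1x_2)^{d-1}$ has an invariant divisor of degree $d$. This divisor is part of a second factorization of $(x_0x_1x_2)^d$. Therefore $I(X_d)$ has a minimal generator of degree $3$.
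\end{proof}

\begin{corollary}\label{local}
Assume $n\geq 2$. For $i<j<l$, let $X_d^{ijl}$ be the surface parameterized by the invariant monomials of degree $d$ in $x_i,x_j,x_l$. Then $I(X_d)$ is generated by quadrics if and only if all the ideals $I(X_d^{ijl})$ are generated by quadrics.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the action of $G$ on $R$ and on each ring $k[x_i,x_j,x_l]$.
\end{proof}

\begin{remark}
(i) By Theorem \ref{Np}(i), the embeddings of degree $sd$ with $s\geq 2$ are always defined by quadrics. So the exceptions in Theorem \ref{main} are the only ones among all multiples of $d$.

(ii) The degrees of the minimal generators of a toric ideal do not depend on the base field. Hence Theorem \ref{main} holds over any field, provided $X_d$ is defined by the monomials of degree $d$ and weight zero.
\end{remark}

We illustrate the theorem with some examples.

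\begin{example}
(i) Let $d\geq 4$, $\Gamma=\ZZ/d\ZZ$ and $\alpha_i=i$ for $0\leq i\leq n$, where $n\geq 2$. The ideal $I(X_d)$ is generated by quadrics if and only if $d$ is even. For $n=3$, these are the threefolds studied in \cite{CM}.

(ii) Let $\Gamma=\ZZ/q^a\ZZ$ with $q$ prime. The ideal $I(X_d)$ is generated by quadrics if and only if the $\alpha_i$ take at most two values modulo $q$.

(iii) Let $\Gamma=\ZZ/15\ZZ$ and $(\alpha_0,\ldots,\alpha_6)=(0,3,5,6,9,10,12)$. These characters take all values modulo $3$ and all values modulo $5$. However, among any three of them, two are multiples of $3$ or two are multiples of $5$. So the ideal of the sixfold $X_{15}$ is generated by quadrics.
\end{example}

For surfaces, it is proved in \cite{CMN} that the coordinate ring of $X_d$ is Koszul as soon as it is quadratic. Our arguments do not decide whether this remains true in higher dimension.

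\begin{problem}
To determine whether, for $n\geq 3$, the coordinate ring of $X_d$ is Koszul whenever $\{\alpha_0,\ldots,\alpha_n\}$ contains no triangle.
\end{problem}

\end{document}
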